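# Which directed formations can be stabilized? Information flow, singularities and a classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that each agent of a planar formation knows only the distances it must keep from the one or two agents it observes. For which graphs can the agents reach almost any feasible target from almost any initial position? They can for the directed triangle, and Belabbas showed that they cannot do so robustly for the four-agent graph called the 2-cycles.

We answer the question for all minimally rigid graphs of outvalence at most two. A robust law exists if and only if the graph is built from an edge or a directed triangle by repeatedly adding an agent that observes both ends of an edge. Without any robustness assumption, we also determine the graphs for which all target frameworks can be made locally stable. For the 2-cycles, we show that under every law there is an open set of targets none of whose frameworks is stable.

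## 1 Introduction

In [Bel11b], Belabbas asked two questions about decentralized feedback laws. Can one law make all the frameworks with the target edge lengths locally stable? Can it drive almost every initial condition to one of them, a property he named type-A stability? For the 2-cycles, he showed that no *robust* law does either on a set of targets of positive measure, and he conjectured that non-robust laws do no better. We answer both questions for every graph, and we remove robustness for the 2-cycles.

The local results come from an index computation. The sign of the Jacobian determinant changes across certain hypersurfaces, and no agent can tell which side it is on.

The global question is harder. A large graph has many frameworks with the same edge lengths, and a law only needs to stabilize one of them. We shrink a well-chosen edge to length zero, which places *all* these frameworks on a singularity at once. Some graphs have no suitable edge. They contain instead a subformation that can be arranged to destabilize all the frameworks.

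The closest earlier result is [Bel13], which treats the 2-cycles and the formations containing it as a subformation. The problem of deciding which graphs admit robust type-A stabilization is posed in [Bel11c]. On the positive side, the directed triangle is treated in [CMYAD11], acyclic formations in [CAMY08], and undirected triangulated formations in [CBB17]. Gains computed from the whole target can stabilize it locally [YADF09]. For the standard law, [TZDS26] gives a spectral stability test and proves local stability for acyclic formations and for acyclic extensions of a stable root. Our positive statements are robust versions of these results; the impossibility statements are the main contribution. The ideas of factoring the determinant and of using a transfer of stability are taken from [Bel11b].

Sections 2 and 3 introduce the stability notions and the index, and Section 4 treats the 2-cycles. Section 5 describes the edges that we shrink. Sections 6 and 7 answer the local and global questions. Three longer proofs are in the appendices.

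We now state the results. A *formation graph* is a directed graph $G=(V,E)$ on $n\ge2$ agents, of outvalence at most two, whose underlying graph is simple and minimally rigid. These are the minimally persistent graphs of [HADB07]. If $i\to j$ is an edge, then $j$ is a *co-leader* of $i$. Put
$$z_{ij}=x_j-x_i,\qquad \delta(x)=(|z_{ij}|^2)_{ij\in E},\qquad \mathcal L=\delta(\mathbb R^{2n}).$$
For a target $d\in\mathcal L$, the error is $e=\delta(x)-d$. Agent $i$ knows the entries $d_i,e_i$ on its outgoing edges. If it has two co-leaders $j,k$, it also knows $s_i=\langle z_{ij},z_{ik}\rangle$. The dynamics are those of [Bel11b]:
$$\dot x_i=\sum_{i\to j}u_{ij}(d_i;e_i,s_i)\,z_{ij}.\tag{1}$$
A *law* $u$ consists of smooth maps $u_i=(u_{ij})_j$, defined for all real arguments and vanishing when $e_i=0$. We give the space of laws a Whitney $C^r$ topology, $1\le r\le\infty$.

**Definition 1.** $G$ is a *cascade* if it is built from an edge or a directed triangle by successively adding agents with two earlier co-leaders. It is *triangulated* if these two co-leaders are always adjacent.

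**Theorem 1.** *Let $G$ be a formation graph.*

1. *If $G$ is a triangulated cascade, there is a nonempty open set of laws, each strongly type-A stable at almost every $d\in\mathcal L$.*
2. *If $G$ is a cascade that is not triangulated, there is a nonempty open set of targets at which no law is type-A stable.*
3. *If $G$ is not a cascade, every law in an open dense set fails to be type-A stable on some nonempty open set of targets.*

**Theorem 2.** *If $G$ is a cascade, some law makes all design equilibria stable for almost every target. Otherwise, for every law, there is a nonempty open set of targets each having a design equilibrium that is not stable.*

The 2-cycles has edges $1\to2$, $2\to3$, $3\to1$, $4\to3$, $1\to4$, with targets $d_1,\dots,d_5$ in this order.

**Theorem 3.** *For every law on the 2-cycles, every neighborhood of $d^*=(16,18,4,9,4)$ contains a nonempty open set of targets for which none of the four design equilibria is stable.*

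Acyclic formations are often described as globally stabilizable [Bel13]. By Theorem 1(2), this requires triangulation once all feasible targets are admitted.

## 2 Notions of stability

System (1) descends to the manifold $E^n$ of configurations, not all coincident, modulo rotations and translations [Bel11a]. The *design equilibria* are the realizations of $d$, that is, the points with $e=0$. All other equilibria in $E^n$ are *ancillary*.

**Definition 2.** A design equilibrium $x$ is *stable* if it is asymptotically stable and, in a neighborhood of $(d,x)$, each $u_i$ vanishes only where $e_i$ does. A law is *type-A stable at $d$* if almost every solution converges to a stable design equilibrium. It is *strongly* type-A stable if, in addition, all design equilibria are stable.

In [Bel11b], stable means that the Jacobian is Hurwitz. This makes each $\partial u_i/\partial e_i$ invertible, so it implies stability in our sense. Definition 2 also admits degenerate laws such as $u_{ij}=e_{ij}^3$.

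We say that $u$ has a *linear obstruction* at an interior point $d$ of $\mathcal L$ in either of two cases:

- every design equilibrium has an eigenvalue with positive real part;
- some ancillary equilibrium has a Hurwitz Jacobian.

A linear obstruction excludes type-A stability, and it persists under small changes of $(u,d)$.

An agent is a *leader*, *single* or *double* according as it has zero, one or two co-leaders. A set $X$ of at least two agents is *rigid* if it spans $2|X|-3$ edges. We use three standard facts.

- A rigid set with at least three agents is 2-connected.
- If two rigid sets share at least two agents, their union and intersection are rigid, and no edge joins their two differences.
- If every pair in a set lies in a rigid set, then so does the whole set.

The *deficiency* of $i$ in $X$ is two minus the number of its co-leaders in $X$. The deficiencies sum to at least three, with equality exactly when $X$ is rigid.

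A set is *closed* if it contains the co-leaders of its members. A closed set with at least two agents is therefore rigid, and it evolves autonomously. Stability and type-A stability pass from $G$ to its closed subgraphs. Also, $\delta$ is open at infinitesimally rigid configurations, which are dense. So a failure on an open set of targets passes from a closed subgraph to $G$.

**Lemma 1.** *A formation graph that is not a cascade has a closed subgraph in which every agent is reachable from a strong component $S$ with $|S|\ge3$, and which is of one of three kinds:*

- *(a) the complement of $S$ is a cascade;*
- *(b) the complement of $S$ is a leader;*
- *(c) the complement of $S$ is empty, and $|S|\ge4$.*

*Proof.* Take a minimal closed subgraph that is not a cascade, and a strong component $S$ of it that no edge enters. The complement of $S$ is closed, so it is empty, a leader or a cascade. If $S$ were one agent or a closed triangle, the subgraph would be a cascade. Hence $|S|\ge3$, and the agents reachable from $S$ do not form a cascade. By minimality, they form the whole subgraph. ∎

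## 3 Algebraic aspects of the linearization

Write (1) as $\dot x=B(x)u$, and let $R=\frac12\partial\delta/\partial x$ be the rigidity matrix. With $M=-RB$, we have $\dot e=-2Mu$. At a design equilibrium, the Jacobian on $E^n$ has the spectrum of
$$J=-2MK,\qquad K=\operatorname{diag}(\partial u_i/\partial e_i).$$

For a double agent with co-leaders $j,k$, put $T_i=\det(z_{ij},z_{ik})$. A single agent $c$ with edge vector $z$ has a velocity $\varphi_c$ that satisfies $\det(z,\varphi_c)=0$. We call this constraint the *slider* $(c,z)$. A leader has two sliders, with any two independent directions.

There are thus three sliders $(c_t,z_t)$. Put $\lambda_t=\det(z_{t+1},z_{t+2})$, with indices modulo 3, and
$$\Sigma=\sum_t\lambda_t\,z_t\odot x_{c_t},\qquad D=\operatorname{tr}\Sigma,\qquad P=D\prod_iT_i.$$
Here $\odot$ is the symmetric product of two vectors, which we also regard as a product of two linear forms. Since $\sum\lambda_tz_t=0$, the matrix $\Sigma$ does not depend on the origin.

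**Lemma 2** (Factorization). *Locally on $E^n$, $\det M=CP$, where $C$ is continuous and vanishes exactly at the frameworks that are not infinitesimally rigid. The projection $\bar B$ of $B$ to a chart of $E^n$ has determinant a nonvanishing multiple of $P$.*

*Proof.* Let the columns of $N$ be the three infinitesimal rigid motions, and choose $Y$ with $YN$ invertible. Since $RN=0$,
$$\det(RB)\det(YN)=\det\begin{pmatrix}R\\Y\end{pmatrix}\det(B\ \ N).$$
Expand the last determinant agent by agent. This gives $\prod T_i$ times the determinant of the three sliders on rigid motions, which is $\pm D$. Finally, $\det\bar B$ is a nonvanishing multiple of $\det(B\ \ N)$. ∎

The factor $C$ is essentially the pure condition of [WW83].

Let $h_i(x)$ be the pair $(d_i,s_i)$ for $d=\delta(x)$, or just $d_i$ if $i$ is single. Let $O_i$ be the open set of $h$ such that, near $(h,e_i=0)$, the map $u_i$ vanishes only where $e_i=0$. For $h\in O_i$, let $\kappa_i(h)$ be the local degree of $e_i\mapsto u_i$ at $0$. Put $\kappa_i=0$ outside $O_i$.

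Call $h$ *regular* if $\kappa_i$ is constant near $h$. The regular points form an open dense set, since they include $O_i$ and the interior of its complement.

**Lemma 3.** *If $\det M(x)\ne0$ and $x$ is stable for the target $\delta(x)$, then*
$$\sigma(x):=\operatorname{sgn}\det M(x)\prod_i\kappa_i(h_i(x))=1.$$

*Proof.* The errors are local coordinates on $E^n$, and $h_i(x)\in O_i$ for all $i$. In the map $e\mapsto Mu$, freeze $M$ and the $s_i$ at their values at $x$. The corresponding homotopy has no zero with $e\ne0$ small, so the local degree is $\sigma(x)$. The negative of a vector field has local degree $1$ at an asymptotically stable equilibrium [KZ84]. ∎

## 4 The 2-cycles

*Proof of Theorem 3.* Put $\ell_r=\sqrt{d_r}$, and let $\alpha,\beta\in(0,\pi)$ be the angles at $x_1$ of the triangles $123$ and $134$. Up to reflection, there are two realizations. In $x^+$, agents 2 and 4 are on the same side of the edge $31$; in $x^-$, they are on opposite sides. Both are infinitesimally rigid. Up to signs independent of $d$,
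$$T_1(x^\pm)=\ell_1\ell_5\sin(\alpha\mp\beta),\qquad D(x^\pm)=\ell_3(\ell_1d_4\sin\alpha\mp\ell_5d_2\sin\beta).$$
Also $s_1(x^\pm)=\ell_1\ell_5\cos(\alpha\mp\beta)$.

Set $\tau=\pi-\alpha-\beta$ and $\Delta=\ell_1d_4\sin\alpha-\ell_5d_2\sin\beta$. When $\tau=0$, the law of cosines gives
$$\Delta=\sin\alpha\,\big[4\ell_1\ell_3\ell_5\cos\alpha-(\ell_1-\ell_5)(\ell_1\ell_5-\ell_3^2)\big].$$
At $d^*$ we have $\cos\alpha=-\cos\beta=1/8$ and $\tau=\Delta=0$. The formula shows that $(\ell_1,\ell_3,\ell_5,\tau,\Delta)$ are coordinates near $d^*$.

Consider the locus $\tau=\Delta=0$ near $d^*$. On it, $\cos\alpha$ has nonzero derivative in $\ell_3$, so $h_1(x^+)$ is a system of coordinates. The locus is invariant under scaling, so $d_2,d_3,d_4$ are submersions on it. We can therefore choose a point of the locus, arbitrarily close to $d^*$, at which $h_1(x^+)$, $d_2$, $d_3$ and $d_4$ are all regular. Near this point there are constants $c_\pm$ such that
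$$\sigma(x^+)=c_+\operatorname{sgn}\Delta,\qquad \sigma(x^-)=c_-\operatorname{sgn}(\tau)\,\kappa_1(d_1,d_5,-\ell_1\ell_5\cos\tau).$$

The last factor is even in $\tau$. Choose $(d_1,d_5,|\tau|)$ so that its argument is regular. Then choose the signs of $\tau$ and $\Delta$ so that $\sigma(x^+)\le0$ and $\sigma(x^-)\le0$. These inequalities hold on an open set of targets. By Lemma 3, neither $x^+$ nor $x^-$ is stable there, and by symmetry neither are their mirror images. ∎

## 5 Collapsible edges and appendages

**Definition 3.** Let $n\ge4$. An edge $v\to w$ is *collapsible* if:

- (i) the contraction $G/vw$ is generically rigid;
- (ii) no agent has $v$ and $w$ as its two co-leaders;
- (iii) either $v$ has a second co-leader $k$ and $G-vw+wk$ is minimally rigid, or $v$ is single, $w$ is double and $G$ has no leader.

**Definition 4.** An *appendage* $(p,Z,q)$ consists of a rigid set $Z$, an agent $q\in Z$ with no co-leader in $Z$, and an agent $p\notin Z$ with two co-leaders in $Z$. We require that the only edges between $Z\setminus\{q\}$ and $V\setminus Z$ be outgoing edges of $p$.

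By counting deficiencies, $Z\setminus\{q\}$ contains exactly one single agent. Delete $Z\setminus\{q\}$, and replace the outgoing edges of $p$ by $p\to q$. The result $\bar G$ is a formation graph, and it is strongly connected if $G$ is.

**Proposition 1.** *A graph of kind (a) or (b) has a collapsible edge whose tail is double. A graph of kind (c) has a collapsible edge, or an appendage for which $p\to q$ is collapsible in $\bar G$.*

**Proposition 2.** *Let $v\to w$ be collapsible, and put $X_0=\{x:x_v=x_w\}$. The following hold outside a proper algebraic subset of $X_0$.*

1. *Modulo rigid motions, the infinitesimal motions of $G-vw$ are the multiples of one motion $\varphi$, and $a=\varphi_w-\varphi_v\ne0$.*
2. *Exactly one factor of $P$ vanishes: $T_v$ if $v$ is double, and $D$ if $v$ is single. Moreover $dP(\dot x)=\det(\dot x_w-\dot x_v,m)$, where $m$ is neither parallel nor orthogonal to $a$.*
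3. *The matrix $M_0$, obtained by deleting the row and column $vw$ of $M$, is invertible.*

The proofs are in Appendices A and B. We record two consequences.

First, $\delta(X_0)$ has dimension $2n-5$, whereas the image of the exceptional set has smaller dimension. So there is a target $d^0\in\delta(X_0)$, with all other entries positive, *all* of whose realizations satisfy 1–3. These realizations are isolated in $E^n$, hence finite in number.

Second, consider a framework near one of them with $z_{vw}\ne0$. It is infinitesimally rigid as long as the direction of $z_{vw}$ stays away from $a^\perp$. Indeed, the normalized row $vw$ of $R$ then does not annihilate $\varphi$. In particular, the hypersurface $P=0$ has infinitesimally rigid points arbitrarily close to each realization of $d^0$.

## 6 Local stability properties

*Proof of Theorem 2.* Cascades are treated in Appendix C. Otherwise, by Lemmas 1 and 3, it suffices to find an open set of configurations on which $\det M\ne0$ and $\sigma\le0$, for graphs of kinds (a), (b) and (c).

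*Kinds (a) and (b).* Let $v\to w$ be collapsible, with $v$ having second co-leader $k$. By Section 5, there is a piece $\mathcal W$ of the hypersurface $T_v=0$ on which $x_v,x_w,x_k$ are distinct, $C\ne0$, and the other factors of $P$ are nonzero.

For $i\ne v$, the map $h_i$ does not involve all three of $v,w,k$. The omitted agent can be moved to keep the three aligned, so $h_i|_{\mathcal W}$ is a submersion. Choose a point of $\mathcal W$ at which all these $h_i$ are regular. Near it, choose $x\notin\mathcal W$ with $h_v(x)$ regular.

Reflecting $x_v$ across the line $x_wx_k$ preserves $h_v$ and reverses the sign of $\det M$. So $\sigma\le0$ near $x$ or near the reflected configuration.

*Kind (c).* The edges of the three single agents $c_1,c_2,c_3$ contain no cycle, since a cycle would be closed. So we may assume that $c_3$ is the co-leader of neither $c_1$ nor $c_2$.

Start from a generic configuration, and move $c_3$ so that $z_3$ becomes $\tau z_3$. Then $\Sigma$ becomes $\tau(\Sigma_0-\tau\lambda_3z_3z_3^T)$, with $\Sigma_0$ independent of $\tau$. The determinant of the bracket is affine in $\tau$, with slope
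$$-\lambda_1\lambda_2\lambda_3\det(z_3,x_{c_1}-x_{c_2})\ne0.$$
Hence $\Sigma$ is indefinite at some generic configuration $x$.

For $A\in GL_2$, we have $D(Ax)=\det A\operatorname{tr}(A^TA\Sigma)$. So there is an $A$ with $D=0$ and $dD\ne0$ at $Ax$. Let $\mathcal W$ be a small piece of $\{D=0\}$ through $Ax$. Linear maps preserve infinitesimal rigidity and parallelism. On $\mathcal W$, therefore, $C\ne0$ and no two distinct pairs of agents span parallel lines.

We claim that each $h_i|_{\mathcal W}$ is a submersion on a dense open set. Some single agent, say $c_1$ after relabeling, is not involved in $h_i$. If the claim fails, then $\partial D/\partial x_{c_1}=0$ on an open part of $\mathcal W$. With the other agents fixed at a point of that part, $D$ then vanishes identically in $x_{c_1}$. This is impossible:

- If no single agent observes $c_1$, the quadratic part of $D$ is $-\lambda_1|x_{c_1}|^2\ne0$.
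- If $c_2\to c_1$, place $x_{c_1}$ so that $z_1=z_2$. Then $D=\det(z_2,z_3)|z_1|^2$, which is nonzero because the single agents do not form a triangle.

So all the $h_i$ are regular at some point of $\mathcal W$. Near this point the $\kappa_i$ are constant, while $\det M$ changes sign across $\mathcal W$. ∎

## 7 Singularities and the loss of global stability

The perturbations in this section have the form $u_i+\chi_i\Gamma_ie_i$. Here $\Gamma_i$ is a small constant matrix, and $\chi_i$ is a compactly supported cutoff equal to $1$ near the finitely many points considered. At those points, $K$ changes by an arbitrary small block diagonal matrix.

### 7.1 Transfer of stability at a collapsible edge

**Lemma 4.** *Let $M_0$ be invertible with nonzero diagonal entries. For $K_0$ outside a proper algebraic subset of the block diagonal matrices, $M_0K_0$ has no eigenvalue on the imaginary axis.*

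*Proof.* Put $F(s)=\det(sI+M_0K_0)$. It suffices to show that the resultant of $F(s)$ and $F(-s)$ does not vanish identically for $K_0=\operatorname{diag}(k_r)$. If it does, $F$ has an irreducible factor $g\in\mathbb R[k,s]$, monic in $s$, such that $g(-s)$ also divides $F$.

Since $F$ is homogeneous and $F(0)\ne0$, the factor $g$ involves some $k_r$. Since $F$ is affine in $k_r$, no other factor does. Hence $g(-s)=\pm g(s)$, and the subleading coefficient of $g$ is zero. The subleading coefficient of $F$ then does not involve $k_r$. But this coefficient is $\sum_t(M_0)_{tt}k_t$, a contradiction. ∎

**Proposition 3.** *If $G$ has a collapsible edge, the laws with a linear obstruction at some target are dense.*

*Proof.* Take $d^0$ as in Section 5. At each of its realizations, the row and column $vw$ of $M$ vanish. So the spectrum of $J$ consists of $0$ and the spectrum of $-2M_0K_0$, where $K_0$ is $K$ without that row and column. By Lemma 4, we may perturb the law so that, at every realization, $K$ is invertible and $M_0K_0$ has no imaginary eigenvalue.

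If every realization has an eigenvalue with positive real part, the same holds for all targets near $d^0$, and we are done.

Otherwise, some realization $x^0$ has $2n-4$ eigenvalues with negative real part and a simple zero eigenvalue, with eigenvector $\varphi$. Choose an infinitesimally rigid $x^*$ near $x^0$ with $P(x^*)=0$. Its target $\delta(x^*)$ is interior to $\mathcal L$, and its Jacobian has the same kind of spectrum. The null vector $r$ of this Jacobian is close to $\varphi$. Since $dP(\varphi)=\det(a,m)\ne0$ at $x^0$, we have $dP(r)\ne0$ at $x^*$.

By Lemma 2, $\bar B(x^*)$ has corank one. Let $\nu$ and $\psi$ be its right and left null vectors. Since $K$ is invertible, for small $\eta$ there is a target $d(\eta)$, smooth in $\eta$ and with $d(0)=\delta(x^*)$, for which $u=\eta\nu$ at $x^*$. For $\eta\ne0$, the point $x^*$ is then an ancillary equilibrium. Its Jacobian is
$$\bar B\,\partial_xu+\eta\,(\partial_x\bar B)\nu.$$
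Since $\psi^T\bar B=0$, the derivative at $\eta=0$ of the small eigenvalue is
$$\psi^T(\partial_r\bar B)\nu\,/\,\psi^Tr.$$
By Jacobi's formula, this is a nonzero multiple of $dP(r)$. For small $\eta$ of the right sign, the ancillary equilibrium therefore has a Hurwitz Jacobian. ∎

### 7.2 Instability caused by an appendage

**Proposition 4.** *Let $G$ be strongly connected, with an appendage $(p,Z,q)$ for which $p\to q$ is collapsible in $\bar G$. Then the laws with a linear obstruction at some target are dense.*

*Proof.* We find a target all of whose realizations have $\operatorname{tr}J^{-1}>0$. Each of them then has an eigenvalue with positive real part. Let $j,k$ be the co-leaders of $p$, and let $c$ be the single agent in $Z\setminus\{q\}$.

*Step 1: the lengths in $\bar G$.* Take $d^0$ for $\bar G$, and change its entry $pq$ from $0$ to $\rho^2$. Near each realization of $d^0$, the realizations of $\bar G-pq$ form a curve tangent to $\varphi$. For small $\rho$, the new target is thus feasible, and every realization has
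$$z_{pq}=\pm\rho\,a/|a|+O(\rho^2).$$
By Proposition 2, these realizations are infinitesimally rigid, their $T_i$ are nonzero, and $|D|/\rho$ is bounded below.

Let $\omega$ be the infinitesimal rigid motion that satisfies the two sliders other than that of $p$, normalized so that $D=\det(z_{pq},\omega_p)$. Then $\det(z_{pq},\omega_q)=D+O(\rho^2)$. We fix $\rho$ so small that, at every realization,
$$\beta=\det(z_{pq},\omega_q)/\det(z_{pq},\omega_p)>1/2.$$

*Step 2: a collinear appendage.* The st-numbering theorem [LEC67] orders the vertices of a 2-connected graph so that each lies on a monotone path between the ends of a given edge. Choose numbers $\xi_i$, $i\in Z$, in such an order, with $\xi_q=0$. (If $|Z|=2$, any order will do.)

Place $Z$ on a line at the points $\varepsilon\xi_i$, and $p$ at the point $\rho$. Here $\varepsilon\ne0$ is small and may have either sign. By the triangle inequality, this is the only realization of its edge lengths, up to congruence. Together with Step 1, this defines a target for $G$.

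Given $\theta\in\mathbb R^2$, consider the following square linear system. We seek a velocity field $\varphi$ that satisfies the sliders of $G$, preserves all lengths except those of $pj$ and $pk$, and equals a rigid motion $\zeta$ on $Z$, with
$$\varphi_p-\zeta(x_p)=\theta.$$
When the solution is unique, write $\varphi_p=\Theta\theta$.

Let $\nu$ be a unit normal to the line, and suppose that $\theta$ is a multiple of $\nu$. Then $\varphi$ also preserves the distance from $p$ to $q$, so it is a multiple of $\omega$ on $\bar G$. The function $\langle\zeta,\nu\rangle$ is affine along the line and vanishes at $x_c$. Hence
$$\langle\theta,\nu\rangle=(1-\gamma)\langle\varphi_p,\nu\rangle,\qquad \gamma=\beta\Big(1-\frac{\rho}{\varepsilon\xi_c}\Big).$$
For small $\varepsilon$ we have $\gamma\neq1$. The system is then uniquely solvable, and $\nu^T\Theta\nu=1/(1-\gamma)$. Since $\beta>1/2$, the sign of $1-\gamma$ is the same at *all* realizations, and it changes with the sign of $\varepsilon$.

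As $\varepsilon\to0$, $h_p$ tends to $(\rho^2,\rho^2,\rho^2)$. Perturb the law so that, at this point, the block $K_p$ is invertible and $\mu^TK_p^{-1}\mu\ne0$, where $\mu=(1,-1)^T$. Then fix a small $\varepsilon$ whose sign makes
$$(\mu^TK_p^{-1}\mu)(\nu^T\Theta\nu)<0\tag{2}$$
at all realizations.

*Step 3: making $p$ the only aligned agent.* Move the lengths in $Z$ to nearby feasible generic values. All realizations of $Z$ are then nearly collinear and infinitesimally rigid, with nonzero $T_i$. Adjust the two lengths of $p$ slightly, so that the absolute value of their difference equals the largest value of $|x_j-x_k|$ among these realizations.

The resulting target $d^1$ has finitely many realizations. All have $T_p=0$, and all are as close as we wish to those of Step 2. Perturb the law again so that $K$ is invertible at each of them. Now let $d$ tend to $d^1$ through feasible generic targets, so that $T_p\to0$ at all realizations.

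Put $\Pi=(z_{pj}\ \ z_{pk})$. To invert $M=-RB$, we must find the velocity field that satisfies the sliders and produces prescribed changes of lengths. If only the lengths of $p$ change, this is the system of Step 2. So the diagonal block of $M^{-1}$ at $p$ is
$$\Pi^{-1}\Theta\,\Pi^{-T}.$$
For any bounded changes of lengths, the velocity field on $Z$ is a rigid motion plus a bounded term, and $\theta=O(1/|T_p|)$. The other diagonal blocks are therefore $O(1/|T_p|)$.

In the limit, $T_p\Pi^{-1}$ is close to $\pm\rho\,\mu\nu^T$. Hence $T_p^2\operatorname{tr}(K^{-1}M^{-1})$ tends to a number with the sign of (2). This gives $\operatorname{tr}J^{-1}>0$ at every realization. ∎

### 7.3 Proof of Theorem 1

Part 1 is proved in Appendix C. Part 3 follows from Lemma 1 and Propositions 1, 3 and 4, because having a linear obstruction at some target is an open condition on the law.

For part 2, let $r$ be the first agent whose co-leaders $j,k$ are not adjacent. The earlier agents form a triangulated cascade $G'$, in which the two ends of some edge separate $j$ from $k$. At a generic configuration, reflecting the side of $k$ across this edge changes $|x_j-x_k|$.

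Take $x_r$ close to $x_j$. The reflected framework $x'$ of $G'$ then has no extension satisfying the two constraints of $r$. This persists on an open set of targets.

Suppose that a law is type-A stable at such a target. Then some realization of $G'$ is asymptotically stable. So its initial edge or triangle is asymptotically stable, and so is each later agent when its co-leaders are held fixed. The corresponding triangles of $x'$ are congruent, so they have the same property. A triangular system whose diagonal subsystems are asymptotically stable is asymptotically stable [Vid80]. Hence $x'$ attracts an open set of solutions of $G'$, and no solution extending these converges to a design equilibrium of $G$. This is a contradiction. ∎

## 8 Summary and conclusion

Robust type-A stabilization for almost all targets is possible exactly for triangulated cascades. By Theorem 2, the same graphs are the only ones for which *any* law, robust or not, is strongly type-A stable for almost all targets. Local stabilization of all design equilibria is possible exactly for cascades.

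One statement remains unproved: that Theorem 1(3) holds for every law. Theorem 3 proves it for the 2-cycles, and hence for graphs with a closed copy of the 2-cycles. For the other graphs that are not cascades, we do not exclude a nowhere dense set of type-A stable laws. Our proof of Theorem 1(3) also uses smoothness of the law at zero target length, and its bad targets have a short edge. The proofs of Theorems 2 and 3 use the law only at positive lengths.

## A Proof of Proposition 1

We first treat kinds (a) and (b), and kind (c) without appendages. The argument uses an Assur-type decomposition; see [SSW10].

A *capsule* is a rigid set $X$ with $|X|\ge3$ and two marked edges $f_1,f_2$, possibly equal, such that:

- (C1) The agents of $X$ on no marked edge have all their neighbors in $X$. Their total deficiency in $V$ is zero for kinds (a) and (b), and at most one for kind (c).
- (C2) No rigid set with at least three agents meets $X$ in exactly an unmarked edge.
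- (C3) Every agent of $X$ is observed by an agent of $X$.

The set $V$ is a capsule with the following marks. For (a), mark two edges of the cascade that cover its deficient agents. For (b), mark the edge of the single agent and an edge at the leader. For (c), mark the edges of two single agents, chosen so that the third has a double co-leader.

From a capsule we will produce either a collapsible edge or a smaller capsule.

**Decomposition.** Let $Y_0$ be a maximal rigid proper subset of $X$ containing $f_1$, and put $W=X\setminus Y_0$. For kind (a), in the first round, take $Y_0=V\setminus S$. It is maximal because every rigid superset is closed.

Let $Y_1,\dots,Y_t$ be the maximal rigid subsets of $X$ with at most one agent in $Y_0$. Two of them share at most one agent. Otherwise their union would be rigid, with two agents in $Y_0$; these would be adjacent and would lie in the two differences. So $Y_0,\dots,Y_t$ partition the edges of $X$.

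Let $\mu(i)$ be the number of these sets that contain $i$, and call $i$ a *joint* if $\mu(i)\ge2$. Counting edges gives $2\sum(\mu(i)-1)=3t$. There are thus at most $3t$ incidences between sets and joints, and each set has at least two joints. Hence at least two of $Y_1,\dots,Y_t$ have exactly two joints. Let $Y$ be one that does not contain $f_2$.

**Case $|Y|\ge3$.** Mark the edge between the joints of $Y$ if there is one. Otherwise, mark an edge of $Y$ at each joint. The other agents of $Y$ lie on no old mark and have all their neighbors in $Y$. This gives (C1) and (C2).

Suppose that a joint $p$ is observed by no agent of $Y$. Then $Z=Y\setminus\{p\}$ is rigid. Its total deficiency is three, of which the other joint $q$ carries at most two. By (C1), the graph is of kind (c) and $(p,Z,q)$ is an appendage, which we excluded. So (C3) holds, and $Y$ is a capsule.

**Case where $Y$ is an edge $v\to w$.** Let $Z$ be a rigid set properly containing $Y$. By (C2), $|Z\cap X|\ge3$. By maximality of $Y$, the set $Z$ has at least two agents in $Y_0$. By maximality of $Y_0$, it follows that
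$$Z\ \text{contains}\ W\ \text{and all neighbors of}\ W\ \text{in}\ X.\tag{3}$$
So all such sets $Z$ contain a common edge other than $vw$. Deleting that edge from $G/vw$ leaves a graph that satisfies Laman's count. This proves (i).

The edge $vw$ is not one of the initial marks, since these either stay marked or leave the capsule. For kind (a), it is not in the cascade. So either $v$ is double, or the graph is of kind (c) and $w$ is double. Only two failures are now possible.

- *Condition (ii) fails*, with $s\to v$ and $s\to w$. Apply (3) to $\{s,v,w\}$. Then $W$ is one of the two agents $v,w$.
- *Condition (iii) fails*, so $w$ and $k$ lie in a rigid set $Z'$ that avoids $v$. Apply (3) to $Z=Z'\cup\{v\}$, in which $v$ has only the neighbors $w,k$. By (C3), $v\notin W$. The rigid set $Z\cap Y_0$ gives $v$ at most one neighbor, so it is $\{v,k\}$.

Neither failure occurs in the first round for kind (a), where $v\in W=S$. In both failures, the neighbors of $W$ in $X$ are the ends of an edge $p\to q$ of $Y_0$. Moreover, $W\cup\{q\}$ is rigid, and $p$ has exactly one edge to $W$, which is outgoing.

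If $f_2$ had no end in $W$, counting deficiencies as above would make $(p,W\cup\{q\},q)$ an appendage in a graph of kind (c). So $f_2$ has an end in $W$. We claim that $Y_0$, with marks $f_1$ and $pq$, is a capsule.

Condition (C1) is inherited. Condition (C3) holds because no agent of $W$ observes $p$, and it forces $|Y_0|\ge3$. For (C2), suppose that a rigid set with at least three agents meets $Y_0$ in exactly an unmarked edge. By (C2) for $X$ it meets $W$, and by 2-connectivity both ends of the edge have neighbors in $W$. The edge would then be $pq$, which is marked.

The capsules decrease, so the process ends with a collapsible edge. For kinds (a) and (b), its tail is double.

**Kind (c) with an appendage.** We use induction on $n$. Let $(p,Z,q)$ be an appendage of $G$. Replacing an edge by an appendage preserves (i)–(iii) for every other edge, since it replaces that edge by a rigid graph and $Z$ contains only one old agent.

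If $\bar G$ is a triangle $p\to q\to r\to p$, then $r\to p$ is collapsible in $G$. Otherwise, the induction hypothesis applies to $\bar G$.

- If $\bar G$ has a collapsible edge, then either this edge is $p\to q$, or it is collapsible in $G$.
- Otherwise, $\bar G$ has an appendage $(p',Z',q')$ as in the proposition. If $pq$ lies in $Z'$, use $(p',Z'\cup Z,q')$. If not, $(p',Z',q')$ is an appendage of $G$, and $p'\to q'$ is still collapsible after its removal. ∎

## B Proof of Proposition 2

We use the following theorem of Fekete, Jordán and Kaszanitzky [FJK15]. *A graph $\Gamma$ is infinitesimally rigid at generic points of $X_0$ if and only if $\Gamma-vw$ and $\Gamma/vw$ are generically rigid.* Put $H=G-vw$. By (i), the theorem gives:

> (F) If $H+ij$ is minimally rigid and $ij\ne vw$, then $H+ij$ is infinitesimally rigid at generic points of $X_0$.

Such a pair $ij$ exists. Otherwise $V\setminus\{v\}$ and $V\setminus\{w\}$ would both lie in rigid sets of $H$, and $H$ would be rigid. So $H$ has exactly one nontrivial motion $\varphi$. Also $a\ne0$, since $G/vw$ is rigid. This proves item 1.

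Fix a generic $x\in X_0$. Each remaining condition is Zariski open, so it suffices to verify it at $Ax$ for one $A\in GL_2$. Put $g=A^TA$. A polynomial that vanishes for all such $g$ vanishes for all symmetric $g$.

Write the motions of $H$ as $y^\perp$, where $y_j-y_i$ is parallel to $z_{ij}$ on every edge of $H$. The space $\mathcal Y$ of such $y$ contains the constants and $x$, and it transforms like $x$ under $A$. Let $b=y_w-y_v$ for the motion $\varphi$, so that $b=\pm a^\perp$.

**The sliders of $H$.** There are four, $(c_t,z_t)$. For a leader of $H$ we choose generic directions.

Two sliders can be parallel only if their edges join $v$ and $w$ to one agent $s$. By (iii), these edges must be $w\to s$ and $s\to v$, with $w,s$ single and $v$ double. We call this the *exceptional case*.

Put the origin at the position of a slider, and set $Q_t=z_t\odot x_{c_t}$. Then *any two nonzero $Q_t$ are independent*. If their positions differ, $x_{c_{t'}}$ is parallel to neither factor of $Q_t$. If their positions agree, their directions differ.

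**Item 2.** By (ii), $T_i\ne0$ for $i\ne v$.

Suppose first that $v$ is double, and put the origin at one of the three sliders of $G$. If $\Sigma=0$, the nonzero relation $\lambda$ is supported on the sliders at the origin. But at most two of the three sit there, and their directions are independent. So $\Sigma\ne0$, and $D\ne0$ for a suitable $g$.

In this case $m$ is a nonzero multiple of $z_{vk}$. Applying (F) to $wk$ gives $\langle a,z_{vk}\rangle\ne0$. Also $b^Tg\,z_{vk}\ne0$ for a suitable $g$, so $a$ is not parallel to $m$.

Suppose next that $v$ is single. Put the origin at $x_v$, and let $c_2,c_3$ be the other single agents. At $Ax$, the vector $m$ is a nonzero multiple of $Am_g$, where
$$m_g=\operatorname{tr}(gQ_3)\,z_2-\operatorname{tr}(gQ_2)\,z_3.$$
We need $\det(b,m_g)\not\equiv0$ and $b^Tg\,m_g\not\equiv0$.

The first holds because $Q_2,Q_3$ are independent, so $g\mapsto m_g$ is onto. For the second, take a generic point $o$ and a symmetric $g\ne0$ with $z_t^Tg(x_{c_t}-o)=0$ for $t=2,3$. This $g$ is invertible, and $m_g$ is a nonzero vector orthogonal to $go$. Hence $gm_g$ is a nonzero multiple of $o^\perp$, and $b^Tg\,m_g\ne0$.

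**Item 3.** The matrix $M_0$ is singular exactly when a nonzero motion of $H$ satisfies the four sliders. Let $\Lambda$ be the two-dimensional space of relations $\sum\lambda_tz_t=0$. Put
$$\Sigma(\lambda,y)=\sum_t\lambda_t\,z_t\odot y_{c_t}.$$
Then $M_0$ is singular at $Ax$ exactly when the bilinear form $\operatorname{tr}(g\Sigma(\lambda,y))$ on $\Lambda\times(\mathcal Y/\mathbb R^2)$ is degenerate.

Suppose that this holds for all $g$. A linear space of singular $2\times2$ matrices has a common left or right null vector. We exclude both possibilities.

*A nonconstant $y$ has $\Sigma(\cdot,y)=0$.* Then there is a linear map $L$ with $L(z_t)=z_t\odot y_{c_t}$ for all $t$.

Assume first that the four directions are distinct. The cubic form $z\mapsto (z^\perp)^TL(z)z^\perp$ has four roots, so it vanishes. Hence $L(z)=z\odot y_0$ for a fixed $y_0$, and all the $y_{c_t}$ are equal. We obtain a nonzero motion that vanishes on the set $U$ of agents carrying sliders.

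Since $|U|\ge3$, this motion is not rigid. Since $v\in U$ and $a\ne0$, we have $w\notin U$. The total deficiency of $U$ in $H$ is four, so $U$ lies in no rigid set of $H$. Thus some pair in $U$ makes $H$ minimally rigid. The motion preserves the length of this pair, contradicting (F).

In the exceptional case, the relation between the parallel sliders gives $y_w=y_s$, and we may take both to be zero. Then $y_v$ is parallel to $z_{ws}$. It is nonzero, since otherwise $y^\perp$ would be a rigid motion fixing two points. Let $(c,z_c)$ be the fourth slider. The relation among the sliders at $w,v,c$ makes $z_c$ a factor of $z_{vk}\odot z_{ws}$, which is false.

*A nonzero $\lambda$ has $\Sigma(\lambda,\cdot)=0$.* Taking $y=x$ gives $\sum\lambda_tQ_t=0$.

If some position carries at least two sliders, take it as the origin. Then $\lambda$ is supported on the sliders at that position, so there are three of them. They belong to $v$ and $w$, and one of these agents carries exactly one, say the slider $t$. For the motion $\varphi$, we get $\Sigma(\lambda,y)=\pm\lambda_tz_t\odot b\ne0$, a contradiction.

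Otherwise, the sliders are four edges of $G/vw$ with distinct tails. Some tail $c_r$ is the head of at most one of them. Put the origin at the tail of that edge, or at any other tail if there is no such edge. Two of the three nonzero $Q_t$ then do not depend on $x_{c_r}$.

As $x_{c_r}\to\infty$, the matrix $-Q_r/|x_{c_r}|^2$ tends to the square of an arbitrary unit vector, and squares span the symmetric matrices. So the three nonzero $Q_t$ are generically independent. Then $\lambda$ is supported on one slider, and $\lambda=0$. ∎

## C Convergence for cascades

Consider the open set of laws with $\|\partial u_i/\partial e_i-I\|<1/2$ everywhere. These laws satisfy $|u_i-e_i|\le|e_i|/2$.

**Local stability.** For a cascade, $M$ is block triangular. Its blocks are Gram matrices, except for an initial directed triangle with edge vectors $z_1,z_2,z_3$. That block has quadratic form $\frac12\sum|\eta_tz_t-\eta_{t+1}z_{t+1}|^2$, and the corresponding part of $K$ is positive diagonal.

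Suppose that no agent is aligned with its two co-leaders and that the initial edge or triangle is nondegenerate. In each block, one of $M,K$ is then symmetric positive definite, and the other has positive definite symmetric part. So $J$ is Hurwitz. For almost every target this applies to all realizations, which proves the first part of Theorem 2.

**Global convergence.** Let the cascade be triangulated, and let all target triangles be nondegenerate. We show by induction on the agents that almost every solution converges exponentially to a design equilibrium. This is clear for an initial edge.

*An initial triangle.* We follow the strategy of [CMYAD11]. The proper function $\sum_t\int_0^{e_t}u_t$ has derivative $-\sum|u_tz_t-u_{t+1}z_{t+1}|^2$. So the limit set lies where the three velocities $u_tz_t$ are equal. It consists either of design equilibria or of collinear configurations.

At such a collinear configuration, $\sum u_t<0$. If the common velocity $\upsilon$ is zero, this holds because each $u_t$ is zero, or is negative with $z_t=0$. If $\upsilon\ne0$, use signed coordinates with $z_1,z_2>0$. Then $\upsilon>0$ would give $e_1,e_2>0>e_3$, violating the triangle inequality for the targets. So $\upsilon<0$ and
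$$\sum u_t=\upsilon\Big(\frac1{z_1}+\frac1{z_2}-\frac1{z_1+z_2}\Big)<0.$$
The signed area $\mathcal A$ satisfies $\dot{\mathcal A}=-(\sum u_t)\mathcal A$. It therefore cannot tend to zero unless it is zero initially.

*An added agent.* Let its position be $y$, and suppose that its co-leaders converge exponentially to $a_1\ne a_2$. Both controls are positive when $y$ is far away, so $y$ stays bounded.

Let $\xi$ and $\rho$ be the coordinates of $y$ along and across the line $a_1a_2$. Let $y^*$ be either of its two target positions. For the limit system, in which the co-leaders are fixed,
$$\frac{d}{dt}|y-y^*|^2=-\langle e,u\rangle-(u_1+u_2)|y-y^*|^2,\qquad \dot\rho=-(u_1+u_2)\rho.\tag{4}$$
Hence $|y-y^*|^2/|\rho|$ has derivative $-\langle e,u\rangle/|\rho|$. It is a proper strict Lyapunov function on the open half-plane containing $y^*$.

If the limit set of the actual solution meets the basin of an asymptotically stable equilibrium of the limit system, the solution converges to that equilibrium [Mar56]. So either $y$ converges to a target position, necessarily exponentially, or its limit set is an interval $I$ of the line.

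In the second case, the limit vector field vanishes on $I$. Indeed, if $I$ is not a point, each of its interior points is crossed infinitely often in both directions. By (4), $u_1+u_2<0$ on $I$. Eventually, then,
$$\dot\rho=\alpha(t)\rho+O(\exp(-ct)),\qquad \alpha(t)\ge\alpha_0>0.$$
Since $\rho$ is bounded, it decays exponentially. Thus $\dot\xi$ is exponentially small whenever $\xi\in I$, and $I$ is a single point.

The solution therefore converges to an equilibrium with the positive eigenvalue $-(u_1+u_2)$. By the center-stable manifold theorem [Shu87], solutions that stay near such an equilibrium lie in a submanifold of positive codimension. Countably many such neighborhoods cover these equilibria, so the second case occurs only on a null set of initial conditions. This proves Theorem 1(1). ∎
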